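# The cost of feedback in stratified competing risk models: minimax rates, varying coefficients, and valid inference

Claude

*Autonomous unpublished manuscript*

**Summary.** Hospital readmissions are often analyzed with a cause-specific hazard model that gives each facility its own unspecified baseline hazard. In such data, earlier outcomes affect which later records exist and what covariates they carry. We determine what can be learned under this feedback from $G$ strata of $J$ spells each. For a binary exposure and fixed $J\ge2$, the minimax rate for the log hazard ratio is exactly $G^{-(J-1)/(2J-1)}$, so no estimator is root-$G$ consistent. A time-varying coefficient is not identified: its identified set at follow-up time $t$ has worst-case width of exact order $t^{J-1}$. If a spell can be absent with probability up to $\rho>0$, a constant coefficient is not identified either, and the parametric rate returns at the sharp threshold $J=\log G/\{2\log(1/\rho)\}$. A telescoping estimating equation attains these rates. For general covariates, including bivariate spline coefficients, it gives valid Wald tests with strata of logarithmic size, and a one-step update makes the efficiency loss arbitrarily small. Partial likelihood inference can fail whenever $J=o(G)$.

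**Key words:** cause-specific hazard; feedback; gap times; incidental parameters; minimax rate; stratified Cox model; varying coefficients.

## 1. Introduction

The question studied here arises from an analysis of Medicare dialysis patients by Wu et al. (2022). They asked how the effect of COVID-19 on readmission and death changes with time since discharge and with calendar time. Their model has spline coefficients and a separate baseline hazard for each dialysis facility. The data comprise 436,745 discharges of 222,154 patients in 7,871 facilities, or about 55 discharges per stratum and two per patient.

Records within a stratum are therefore linked. A readmission generates a later discharge and influences the date at which its coefficient is evaluated. Infection can also pass between patients. We call any dependence of later records on earlier outcomes *feedback*. The usual theory of the stratified partial likelihood does not cover it.

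Existing methods handle parts of this problem. Gap-time methods permit feedback when a baseline hazard is shared by many spells (Prentice et al., 1981; Dabrowska et al., 1994; Oakes and Cui, 1994). Methods for many small strata permit unrelated baselines when covariates do not respond to outcomes (Holt and Prentice, 1974; Ridder and Tunalı, 1999); see also Chamberlain (1985) and Horowitz and Lee (2004). Honoré (1993) studied identification with lagged durations in mixed proportional hazards models.

The closest results are those of Woutersen (2000) and Bonhomme et al. (2025). The latter obtain efficient moment conditions under unrestricted feedback when baselines share a parametric shape and differ by a scalar. Bonhomme et al. (2023) show that feedback destroys identification in binary choice panels. To our knowledge, no optimal rate has been established when feedback and unrelated nonparametric baselines occur together.

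We find that this combination has its own scale of rates: $G^{-1/3}$ for two spells, $G^{-2/5}$ for three, and $G^{-(J-1)/(2J-1)}$ in general (Theorem 1). With strata of fixed size, a constant effect with feedback can have exactly the same distribution as a waning effect without feedback (Theorem 2). Strata of logarithmic size overcome both difficulties (Theorems 3–5).

The estimator builds on quasi-differencing for multiplicative effects (Chamberlain, 1992; Wooldridge, 1997) and on forward deviations (Arellano and Bover, 1995). Its use of short durations follows a familiar idea in frailty models (Horowitz, 1999). The lower bounds rest on a recursive construction of feedback rules that reproduce a prescribed distribution exactly.

Section 2 gives the model, and Section 3 examines the partial likelihood. Sections 4 and 5 treat fixed and growing strata. Section 6 discusses limitations, and the appendices contain the proofs.

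## 2. Model

We analyze one cause of failure at a time. Strata $g=1,\ldots,G$ are independent, and we omit $g$ when possible. Each stratum has a filtration $\mathcal F(u)$ in calendar time, and its unobserved baseline hazard $\lambda$ is $\mathcal F(0)$-measurable. Spells begin at stopping times $E_1\le\cdots\le E_J$. Time since the start of a spell is called *age*, and follow-up ends at age 1.

Let $N_j(s)$ count failure from the cause of interest in spell $j$. Let $Y_j(s)$ be its at-risk indicator and $L_j(s)$ its covariate vector. Competing failures and censoring act through $Y_j$, and an absent spell has $Y_j\equiv0$. Each $N_j$ jumps at most once, and no two jump at the same calendar time. Read in calendar time $u=E_j+s$, the processes $Y_j$ and $L_j$ are predictable, and $N_j$ has $\mathcal F$-intensity

$$
Y_j(s)\exp\{\beta^\top L_j(s)\}\lambda(s),\qquad 0<s\le1. \tag{1}
$$

Entry, covariates and censoring may depend on $\lambda$ and on the whole past of the stratum. Write $d\Lambda=\lambda\,ds$. We assume $|L_j|\le K$ and $\Lambda(1)\le K$ for a constant $K\ge2$. The model of Wu et al. (2022) results when $L_j(s)$ contains products of risk factors with B-splines in $s$ and in $E_j$.

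For the minimax results we use a submodel with one binary exposure. Fix $\eta\in(0,1/2)$ and $\rho\in[0,1-2\eta)$.

**Definition.** In the class $\mathcal P(J,\rho)$, strata are independent and identically distributed, $K^{-1}\le\lambda\le K$, and $|\beta|\le K$. Spells occur one after another. Before spell $j$, a status $Z_j\in\{0,1,*\}$ is drawn by any rule satisfying

$$
P(Z_j=z\mid\lambda,\text{past})\ge\eta\quad(z=0,1),\qquad
P(Z_j=*\mid\lambda,\text{past})\le\rho .
$$

If $Z_j=*$, the spell is absent. Otherwise its failure time $T_j$ has conditional hazard $e^{\beta Z_j}\lambda(s)$. We observe each $Z_j$ and, for spells that are present, $X_j=\min(T_j,1)$.

The *minimax radius* is

$$
\delta^*(G,J)=\inf\Big\{\delta:\ \text{some }\hat\beta\text{ satisfies }
\sup_{\mathcal P(J,\rho)}P(|\hat\beta-\beta|>\delta)\le\tfrac14\Big\}.
$$

Positive constants $c,C$ may change from line to line and do not depend on $G$ or $J$. Constants $c_J,C_J$ may depend on $J$.

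## 3. Partial likelihood approach

The partial likelihood of Cox (1972) compares a failure with every spell at risk at the same age, including spells that began after the failure occurred. This produces a bias of the kind found by Nickell (1981) in dynamic panels.

**Proposition 1.** *For each $J\ge2$ there is a member of $\mathcal P(J,0)$ with $\beta=0$ such that the following holds if $J/G\to0$. With probability tending to one, the stratified partial likelihood estimator is below $-c/J$, and the standardized score statistic is below $-c\sqrt{G/J}$.*

Thus the usual test can reject a true null hypothesis with probability tending to one, even when strata are large.

## 4. Telescoping approach for strata of fixed size

### 4.1 Estimation

Designate the last spells of each stratum as a *reserve*. Formally, let $R_j\in\{0,1\}$ be nondecreasing in $j$ and known at time $E_j$. For example, the reserve may consist of all discharges after a fixed date. Set $Q_0(s)=0$ and

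$$
Q_j(s)=\begin{cases}(1-R_j)L_j(s),&Y_j(s)=1,\\ Q_{j-1}(s),&Y_j(s)=0,\end{cases}
\qquad A_j(s)=Q_j(s)-Q_{j-1}(s).
$$

For a window $\varepsilon\in(0,1]$, define

$$
U(b)=\sum_gU_g(b),\qquad
U_g(b)=\sum_{j=1}^J\int_0^\varepsilon A_{gj}(s)\,e^{-b^\top L_{gj}(s)}\,dN_{gj}(s). \tag{2}
$$

Each failure is compared only with the most recent earlier entrant that was at risk at the same age. The weights are therefore predictable in calendar time, and no risk-set sums are needed.

At $b=\beta$, the compensator of $U_g$ telescopes to $\int_0^\varepsilon Q_J\,d\Lambda$. Moreover, $Q_J(s)=0$ as soon as one reserve spell is at risk at age $s$. The baseline hazard then cancels exactly.

For a binary exposure, $U(b)=e^{-b}V_1-V_0$, where

$$
V_1=\sum_{g,j:\,Z_{gj}=1}\int_0^\varepsilon A_{gj}\,dN_{gj},\qquad
V_0=-\sum_{g,j:\,Z_{gj}=0}\int_0^\varepsilon A_{gj}\,dN_{gj}.
$$

We estimate $e^\beta$ by $V_1/V_0$ truncated to $[e^{-K},e^K]$, with $\hat\beta=0$ if $V_0=0$.

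**Proposition 2.** *Let $1\le k<J$, $R_j=I(j>k)$, and $C_0=Ke^K$. If $G\ge C$, then throughout $\mathcal P(J,\rho)$, with probability at least $3/4$,*

$$
|\hat\beta-\beta|\le C\left\{(Gk\varepsilon)^{-1/2}+k^{-1}(\rho+C_0\varepsilon)^{J-k}\right\}. \tag{3}
$$

*The constant does not depend on $k$ or $\varepsilon$.*

### 4.2 Minimax rate

When $\rho=0$, each reserve spell reduces the bias by one power of $\varepsilon$. Our main result says that no procedure can improve the resulting rate.

**Theorem 1.** *Let $\rho=0$ and fix $J\ge2$. For all large $G$,*

$$
c_J\,G^{-(J-1)/(2J-1)}\le\delta^*(G,J)\le C_J\,G^{-(J-1)/(2J-1)}.
$$

*The upper bound is attained with $k=1$ and $\varepsilon=G^{-1/(2J-1)}$. The lower bound persists if $\beta$ is restricted to any fixed neighborhood of a nonzero value.*

For comparison, two spells give the root-$G$ rate if feedback is excluded, or if baselines share a parametric shape as in Bonhomme et al. (2025).

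### 4.3 Identification of varying coefficients

Enlarge $\mathcal P(J,0)$ by replacing $\beta$ with a function $\beta(\cdot):[0,1]\to[-K,K]$ with Lipschitz constant at most one. Let $\omega_J(t)$ be the supremum of $|\beta_1(t)-\beta_2(t)|$ over pairs of models that give the same distribution of the observed data.

**Theorem 2.** *For every $J\ge2$ and $t\in(0,1]$,*

$$
c_J\,t^{J-1}\le\omega_J(t)\le C_J\,t^{J-1}.
$$

*The lower bound is achieved with $\beta_1$ constant and $\beta_2$ nonconstant and nonincreasing. In the second model, exposures are independent fair coin tosses.*

Consequently, every level-$\alpha$ test of a constant effect has power at most $\alpha$ against this waning effect, however large $G$ is. Restricting $\beta(\cdot)$ to a cubic spline space with an interior knot does not help. The construction in Lemma 3 applies to every sufficiently small Lipschitz perturbation that vanishes near age zero.

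## 5. Telescoping approach for growing strata

### 5.1 Asymptotics

We next ask how large strata must be for the parametric rate $(GJ)^{-1/2}$ to be attainable.

**Theorem 3.** *Fix $a>0$. Limits are taken as $G\to\infty$.*

*(i) Let $\rho>0$. For every $J$, two members of $\mathcal P(J,\rho)$ have the same observed distribution and coefficients $cJ^{-3}\rho^J$ apart. For fixed $J\ge2$, $\limsup\delta^*\le C\rho^J$. Put*

$$
J^*=\frac{\log G}{2\log(1/\rho)}.
$$

*If $J\ge(1+a)J^*$, then $\delta^*\asymp(GJ)^{-1/2}$. If $J\le(1-a)J^*$, then $\sqrt{GJ}\,\delta^*\to\infty$.*

*(ii) Let $\rho=0$. If $J\ge a\log G$, then $\delta^*\asymp(GJ)^{-1/2}$. If $2\le J\le(1/4-a)\log G/\log\log G$, then $\sqrt{GJ}\,\delta^*\to\infty$.*

### 5.2 Inference

Return to model (1), with overlapping spells and vector covariates of fixed dimension. Let $\beta$ be interior to a compact convex set $\mathcal B$. Take $\varepsilon=1$, and let $\hat\beta$ minimize $|U(b)|$ over $\mathcal B$. For processes $f_g$, write

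$$
\langle f\rangle=G^{-1}\sum_gE\int_0^1f_g(s)\,d\Lambda_g(s).
$$

With $x^{\otimes2}=xx^\top$, we use two conditions.

- **(C1)** The smallest eigenvalue of $\langle J^{-1}\sum_j(1-R_j)A_j^{\otimes2}\rangle$ is bounded away from zero.
- **(C2)** $q:=\langle I\{\text{no reserve spell is at risk}\}\rangle=o(\sqrt{J/G})$.

Condition (C1) requires variation between successive at-risk spells. For (C2), suppose that the reserve consists of the last $m$ spells and that each satisfies

$$
P\{Y_j(s)=1\mid\lambda,Y_1(s),\ldots,Y_{j-1}(s)\}\ge\pi \tag{4}
$$

for some $\pi\in(0,1)$. Then $q\le K(1-\pi)^m$, so $m\ge\log G/[2\log\{1/(1-\pi)\}]$ suffices. No stationarity or mixing assumption is involved.

Put $\Gamma(b)=-\partial U(b)/\partial b^\top$ and

$$
\widehat\Sigma=\Gamma(\hat\beta)^{-1}\Big\{\sum_gU_g(\hat\beta)^{\otimes2}\Big\}\Gamma(\hat\beta)^{-\top}.
$$

**Theorem 4.** *If $G,J\to\infty$ and (C1)–(C2) hold, then $\hat\beta-\beta=O_p\{(GJ)^{-1/2}\}$, and $\widehat\Sigma^{-1/2}(\hat\beta-\beta)$ is asymptotically standard normal. If a fixed matrix $\mathbf C$ has full row rank and $\mathbf C\beta=0$, then*

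$$
(\mathbf C\hat\beta)^\top(\mathbf C\widehat\Sigma\mathbf C^\top)^{-1}\mathbf C\hat\beta
\ \Rightarrow\ \chi^2_{\operatorname{rank}(\mathbf C)}.
$$

The three hypotheses of Wu et al. (2022), namely no variation with age, with calendar time, or with either, all have this form.

### 5.3 Efficiency

When the design stabilizes, a second step nearly recovers the variance that the partial likelihood has without feedback. Fix $\tau\in(0,1)$, reserve the last $m=\lceil\tau J\rceil$ spells, and assume (4). Let $\bar L_{j-1}(s;b)$ be the mean of $L_1(s),\ldots,L_{j-1}(s)$ with weights $Y_ie^{b^\top L_i}$, or zero if all weights vanish. Define

$$
A_j^*=Y_je^{b^\top L_j}(L_j-\bar L_{j-1})\quad(j\le J-m),\qquad D=\sum_{j\le J-m}A_j^*.
$$

At each age, set $A_j^*=-D/m_0$ for the first $m_0=\lceil\pi m/2\rceil$ reserve spells at risk, and $A_j^*=0$ for the other reserve spells. Let $U^*$ be (2) with these weights, and put

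$$
\tilde\beta=\hat\beta-\{\partial U^*(\hat\beta)/\partial b^\top\}^{-1}U^*(\hat\beta).
$$

We need a version of the stability condition of Andersen and Gill (1982).

- **(C3)** There are uniformly bounded processes $\mu_g^{(i)}$, $i=0,1,2$, with $\mu_g^{(0)}\ge c$, such that for every $x\in(0,1]$,
$$
\Big\langle\Big|(xJ)^{-1}\sum_{j\le xJ}Y_je^{\beta^\top L_j}L_j^{\otimes i}-\mu^{(i)}\Big|\Big\rangle\to0.
$$
Also, $\langle\mu^{(2)}-(\mu^{(1)})^{\otimes2}/\mu^{(0)}\rangle$ tends to a positive definite matrix $\mathcal I$.

The matrix $\mathcal I$ is the usual partial likelihood information per spell.

**Theorem 5.** *Suppose $G\to\infty$, $m\ge2\pi^{-2}\log G$, and (4), (C1) and (C3) hold. Then*

$$
\sqrt{GJ}\,(\tilde\beta-\beta)\Rightarrow N\big(0,\{(1-\tau)\mathcal I\}^{-1}\big).
$$

## 6. Discussion

Stratification removes arbitrary facility effects only if the comparisons within a facility are valid. Under feedback, the latest spells must be used to cancel the baseline hazard, and the chance that they fail to do so sets the bias. Theorems 1–3 show that this cost applies to every method. Theorems 4 and 5 show that it becomes small for strata of logarithmic size.

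The matching minimax bounds concern a binary exposure and baseline hazards that are bounded but need not be smooth. Smoothness could change the exponent in Theorem 1. Theorem 3(ii) leaves a gap of order $\log\log G$ in the required stratum size. The inference results assume continuous time and a fixed spline basis. We have not run simulations or reanalyzed the Medicare data, and Proposition 1 does not quantify any bias in that analysis.

## Appendix A. Proof of Proposition 1

Take $\lambda\equiv1$ and $\beta=0$, so that the $X_j$ are independent and identically distributed. Put $\Delta_j=I(X_j<1)$. Let $Z_1$ be a fair coin. For $j\ge2$, let $Z_j=1$ with conditional probability $\eta+(1-2\eta)\Delta_{j-1}$.

Let $\hat\Lambda$ be the Nelson–Aalen estimator within a stratum, and let $\hat M_j=\Delta_j-\hat\Lambda(X_j)$. The stratum score at zero is $S_g=\sum_jZ_j\hat M_j$. The pairs $(\Delta_j,\hat M_j)$ are exchangeable and $\sum_j\hat M_j=0$. Hence $E\hat M_j=0$, and

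$$
\frac{ES_g}{1-2\eta}=(J-1)E(\Delta_1\hat M_2)=-E(\Delta_1\hat M_1)=-E\{(1-\Delta_1)\hat\Lambda(1)\}.
$$

Since $\hat\Lambda(1)\ge J^{-1}\sum_{j\ge2}\Delta_j$, we have $ES_g\le-c$.

Now write $S_g=\sum_jZ_j(\Delta_j-X_j)-\sum_jZ_j\{\hat\Lambda(X_j)-X_j\}$. The first sum is a martingale in $j$ with variance at most $J$. The second is at most $J\sup_s|\hat\Lambda(s)-s|$ in absolute value.

The number $Y(s)$ at risk is binomial with success probability at least $e^{-1}$. Thus $E\{I(Y>0)/Y\}$ and $P(Y=0)$ are at most $C/J$. Doob's inequality for the martingale $\hat\Lambda(s)-\int_0^sI(Y>0)$ gives $E\sup_s|\hat\Lambda(s)-s|^2\le C/J$. Therefore $ES_g^2\le CJ$.

The total score is thus at most $-cG+O_p(\sqrt{GJ})$. The observed information is at most $GJ/4$ at every parameter value, and both claims follow. ∎

## Appendix B. Proof of Proposition 2

**Lemma 1.** *In model (1), let $A_j(s)$ be a bounded measurable function of $s$ and $\{Y_i(s),L_i(s),R_i:i\le j\}$. Then*

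$$
\sum_j\int A_je^{-\beta^\top L_j}dN_j=M+\int\sum_jY_jA_j\,d\Lambda,
$$

*where $EM=0$, $EM^{\otimes2}=E\int\sum_jY_jA_j^{\otimes2}e^{-\beta^\top L_j}d\Lambda$, and $E|M|^4\le CJ^2$.*

*Proof.* At calendar time $u>E_j$, the weight uses the predictable processes of spells $i\le j$ at times $u-(E_j-E_i)$. These lags are nonnegative and known at $E_j$. Such a delay preserves predictability. This is immediate for left-continuous adapted processes and follows in general by a monotone class argument.

Thus $M$ is the terminal value of a stochastic integral with the stated predictable variation. Its quadratic variation is at most $CJ$, so the Burkholder–Davis–Gundy inequality bounds its fourth moment. ∎

In $\mathcal P(J,\rho)$, at most $k+1$ weights are nonzero at any age. The martingale part of $U(\beta)$ therefore has variance at most $CGk\varepsilon$. Given $\lambda$ and the past, a spell is not at risk at age $s$ with probability at most $\rho+C_0s$. Hence

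$$
0\le E\{Q_J(s)\mid\lambda\}\le(\rho+C_0s)^{J-k}, \tag{B.1}
$$

and

$$
E|U(\beta)|\le C(Gk\varepsilon)^{1/2}+CG\varepsilon(\rho+C_0\varepsilon)^{J-k}. \tag{B.2}
$$

If $Z_j=0$, then $-A_j=Y_jQ_{j-1}\ge0$. For $2\le j\le k+1$, this weight equals one on the event

$$
\{Z_{j-1}=1,\ Z_j=0,\ Y_{j-1}(s)=Y_j(s)=1\}.
$$

Given $\lambda$, this event has probability at least $\eta^2e^{-2C_0}$. Thus $EV_0\ge cGk\varepsilon$. Splitting $V_0$ into its martingale and compensator gives $\operatorname{var}V_0\le CG(k\varepsilon+k^2\varepsilon^2)$.

If $G$ and $Gk\varepsilon$ exceed a large constant, Chebyshev's inequality gives $V_0\ge cGk\varepsilon$ with probability at least $7/8$. Since

$$
|V_1/V_0-e^\beta|=e^\beta|U(\beta)|/V_0,
$$

Markov's inequality applied to (B.2) proves (3). If $Gk\varepsilon$ is below that constant, (3) follows from $|\hat\beta-\beta|\le2K$. ∎

## Appendix C. Construction of observationally equivalent models

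Fix $\beta\in(-K,K)$, and put $r=e^\beta$ and $\gamma=1/J$. Constants in this appendix may depend on $\beta$. All baseline hazards below take values in $\{1,1+\gamma\}$.

### C.1 Absorbing a change of coefficient in one spell

Let $t_0\in[0,1/2]$, and let $n(s)\ge1/2$ be a probability density on $(t_0,1)$. Let $\nu_0$ have atoms of mass $1/3$ at $t_0$ and at 1, and density $n/3$ between them. For $\vartheta\in[t_0,1]$, put $\lambda_\vartheta(s)=1+\gamma I(s>\vartheta)$.

**Lemma 2.** *Let $d$ be Lipschitz on $(t_0,1]$, with*

$$
|d(s)|+|d'(s)|/n(s)\le\delta\le1\quad\text{almost everywhere}. \tag{C.1}
$$

*Let $v\le C$ be a probability density with respect to $\nu_0$. Then there is a function $\tilde v$ with $\int\tilde v\,d\nu_0=1$ and $|\tilde v-v|\le CJ\delta$ such that, for all $t\in[t_0,1]$,*

$$
\int\exp\Big(-\int_{t_0}^tr\lambda_\vartheta\Big)\tilde v\,d\nu_0
=\int\exp\Big(-\int_{t_0}^tre^{d}\lambda_\vartheta\Big)v\,d\nu_0. \tag{C.2}
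$$

*Proof.* For a signed measure $\sigma$ of total mass one on $[t_0,1]$ and a bounded positive function $\kappa$, define

$$
H(t)=\int\exp\Big\{-\int_{t_0}^t\kappa(s)I(s>\vartheta)\,ds\Big\}\sigma(d\vartheta),\qquad S(t)=\sigma([t,1]).
$$

Differentiation shows that $H$ is the unique Lipschitz solution of

$$
H'=\kappa(S-H),\qquad H(t_0)=1. \tag{C.3}
$$

Take $\sigma=v\nu_0$ and $\kappa=\gamma re^d$. Put $W(t)=\exp\int_{t_0}^tr(1-e^d)$ and $F=WH$. After multiplication by $e^{r(t-t_0)}$, identity (C.2) asks for a measure $\tilde\sigma$ whose function $H$, computed with $\kappa=\gamma r$, equals $F$. By (C.3), it suffices that its tail on $(t_0,1)$ be

$$
\tilde S=F+\frac{F'}{\gamma r}=W\left\{e^dS+(1-e^d)(1+\gamma^{-1})H\right\}.
$$

This function is absolutely continuous. Give $\tilde\sigma$ mass $1-\tilde S(t_0+)$ at $t_0$, mass $\tilde S(1-)$ at 1, and Lebesgue density $-\tilde S'$ between them. Its total mass is one.

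We have $W=1+O(\delta)$, $W'=O(\delta)$, $0\le S,H\le1$, $|H'|\le C$, and $|S'|\le Cn$. With (C.1), these give

$$
|\tilde S-S|\le C\delta/\gamma,\qquad |\tilde S'-S'|\le Cn\delta/\gamma.
$$

Hence $\tilde v=d\tilde\sigma/d\nu_0$ has the required properties. ∎

### C.2 Matching spell by spell

Let $\theta$ index baseline hazards. A *reference model* draws $\theta$ from a law $\nu$, has coefficient $\beta+d(s)$, and draws statuses with fixed probabilities $p_z$, independently of $\theta$ and the past. We seek a *target model* with constant coefficient $\beta$ and the same observed distribution.

For an observed history $h$, let $v_h$ and $w_h$ be the posterior $\nu$-densities of $\theta$ in the reference and target models. Let $f_z^\circ(x\mid\theta)$ and $f_z(x\mid\theta)$ be the corresponding outcome densities, with respect to Lebesgue measure plus an atom at 1. Both equal one when $z=*$, and $f_0=f_0^\circ$.

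Suppose that at each history we can find positive functions $w_{h,z}$ with

$$
\sum_zw_{h,z}=w_h,\qquad
\int w_{h,z}f_z(x\mid\theta)\,d\nu=p_z\int v_hf_z^\circ(x\mid\theta)\,d\nu \tag{C.4}
$$

for almost every $x$. Use $P(Z=z\mid h,\theta)=w_{h,z}/w_h$ as the target's feedback rule. The next observation then has the same conditional law in both models. By induction, the full observed laws agree. Bayes' rule gives

$$
\frac{w_{(h,z,x)}}{v_{(h,z,x)}}=\frac{w_{h,z}}{p_zv_h}\,\frac{f_z(x\mid\theta)}{f_z^\circ(x\mid\theta)}. \tag{C.5}
$$

All choices below are explicit and measurable in $h$.

In both constructions, the components of $\theta$ are independent under $\nu$ and govern disjoint age intervals. One component is $\vartheta\sim\nu_0$, which governs $(t_0,1]$, and $d=0$ on $[0,t_0]$. The reference likelihood factors over age intervals, so $v_h\nu$ is a product measure.

Changing $\theta$ changes the likelihood of one spell by a factor of at most $e^{C\gamma}$. Because $\gamma=1/J$, both $v_h$ and each of its factors lie between $c$ and $C$ for all histories.

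Let $\tilde v_h$ be $v_h$ with its $\vartheta$-factor replaced by the function from Lemma 2. Then

$$
\int\tilde v_hf_1\,d\nu=\int v_hf_1^\circ\,d\nu,\qquad
\Big|\frac{\tilde v_h}{v_h}-1\Big|\le\zeta,\qquad
\Big|\frac{f_1}{f_1^\circ}-1\Big|\le\zeta, \tag{C.6}
$$

where $\zeta=CJ\delta$. Both ratios depend on $\theta$ only through $\vartheta$. The restrictions on $\delta$ below ensure $\zeta<1$.

### C.3 No absent spells

**Lemma 3.** *Let $\beta\ne0$, $J\ge2$, and $t_0=\varepsilon\in(0,1/2]$. Take*

$$
n(s)=\tfrac12\{(1-\varepsilon)^{-1}+\varepsilon^{-1}I(s<2\varepsilon)\}.
$$

*Suppose that $d$ vanishes on $[0,\varepsilon]$, is Lipschitz on $(\varepsilon,1]$, and satisfies (C.1) with*

$$
\delta\le cJ^{-1}(c\varepsilon/J^2)^{J-1}. \tag{C.7}
$$

*Then a reference model with $p_0=p_1=1/2$ has the same observed distribution as a member of $\mathcal P(J,0)$ with coefficient $\beta$.*

*Proof.* Each spell after the first will conceal the current difference between the two posteriors by using variation in the baseline at an earlier age.

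Put $\ell=\varepsilon/(J-1)$ and

$$
I_j=\big((J-j)\ell,\ (J-j+1)\ell\big],\qquad j=2,\ldots,J.
$$

Thus $I_J$ is the earliest interval and $I_2$ the latest. Let $\theta=(\xi_2,\ldots,\xi_J,\vartheta)$, where under $\nu$ the $\xi_j$ are fair Bernoulli variables. The baseline is $1+\gamma\xi_j$ on $I_j$ and $\lambda_\vartheta$ on $(\varepsilon,1]$.

For the first spell, choose the target prior to be $(v_\emptyset+\tilde v_\emptyset)/2$. Set $w_{\emptyset,0}=v_\emptyset/2$ and $w_{\emptyset,1}=\tilde v_\emptyset/2$. Then (C.4) follows from (C.6).

We maintain the following invariant: after $j-1$ spells, $w_h/v_h$ depends on $\theta$ only through $(\xi_2,\ldots,\xi_{j-1},\vartheta)$. It holds for $j=2$ by (C.5). At spell $j\ge2$, put

$$
D_h=w_h-(v_h+\tilde v_h)/2.
$$

The ratio $D_h/v_h$ depends only on those same components and has mean zero under $v_h\nu$.

Let $\pi_0,\pi_1\ge c$ be the probabilities of $\xi_j=0,1$ under $v_h\nu$. Define

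$$
\alpha(1)=\frac{\pi_0+\pi_1e^{-r\gamma\ell}}{\pi_1(e^{-r\gamma\ell}-e^{-\gamma\ell})},\qquad
\alpha(0)=-\frac{\pi_1}{\pi_0}e^{-\gamma\ell}\alpha(1).
$$

Since $r\ne1$, we have $|\alpha|\le C/(\gamma\ell)$. Substitution shows that, under $v_h\nu$,

$$
E\{\alpha(\xi_j)e^{-\gamma\ell\xi_j}\}=0,\qquad
E[\{1-\alpha(\xi_j)\}e^{-r\gamma\ell\xi_j}]=0. \tag{C.8}
$$

Now set

$$
w_{h,0}=\tfrac12v_h+\alpha(\xi_j)D_h,\qquad
w_{h,1}=\tfrac12\tilde v_h+\{1-\alpha(\xi_j)\}D_h.
$$

These functions sum to $w_h$. By (C.6), condition (C.4) reduces to

$$
\int\alpha(\xi_j)D_hf_0(x\mid\theta)\,d\nu=0,\qquad
\int\{1-\alpha(\xi_j)\}D_hf_1(x\mid\theta)\,d\nu=0.
$$

There are two cases.

- If $x$ lies in $I_j$ or earlier, $f_z$ depends only on $\xi_j,\ldots,\xi_J$. Under $v_h\nu$ these are independent of $D_h/v_h$, which has mean zero. Both integrals vanish.
- If $x$ lies after $I_j$, including $x=1$, then $f_z$ is $e^{-r^z\gamma\ell\xi_j}$ times a function free of $\xi_j$. The ratio $D_h/v_h$ is also free of $\xi_j$. Both integrals vanish by (C.8).

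By (C.5), the updated posterior ratio involves only the additional component $\xi_j$. The invariant is preserved.

It remains to check positivity and the bound $\eta$. Let $e_j$ be the supremum of $|w_h/v_h-1|$ over $\theta$ and histories of length $j$. Then $e_0\le\zeta$ and $e_1\le3\zeta$. At step $j\ge2$, both $e_j$ and $|2w_{h,z}/v_h-1|$ are at most $C(e_{j-1}+\zeta)/(\gamma\ell)$. As $\gamma\ell\ge\varepsilon/J^2$, all these quantities are at most

$$
CJ\delta\,(CJ^2/\varepsilon)^{J-1}.
$$

By (C.7), this can be made smaller than any prescribed constant. All functions $w_{h,z}$ are then positive, and all feedback probabilities lie in $[\eta,1-\eta]$. ∎

### C.4 Absent spells

**Lemma 4.** *If $\rho>0$ and $0<\delta\le cJ^{-3}\rho^J$, two members of $\mathcal P(J,\rho)$ with coefficients $\beta$ and $\beta+\delta$ have the same observed distribution.*

*Proof.* Take $t_0=0$, $n\equiv1$, $d\equiv\delta$, and $\theta=\vartheta$. Put $p_*=\rho\{1-1/(2J)\}$ and $p_0=p_1=(1-p_*)/2$. Start with $w_\emptyset=v_\emptyset$, and define

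$$
w_{h,0}=p_0v_h,\qquad w_{h,1}=p_1\tilde v_h,\qquad w_{h,*}=w_h-w_{h,0}-w_{h,1}.
$$

Condition (C.4) follows from (C.6) and $\int w_{h,*}\,d\nu=p_*$. With $e_j$ as above, (C.5) gives $e_0=0$ and $e_j\le(e_{j-1}+3\zeta)/p_*$. Since $p_*^J\ge\rho^J/2$,

$$
\bar e:=\max_je_j\le CJ^2\delta\rho^{-J}.
$$

Choosing $c$ small makes $\bar e$ and $\zeta$ arbitrarily small multiples of $1/J$. The target's probability of absence is then positive and at most $p_*(1+\bar e)/(1-\bar e)\le\rho$. Each exposure probability is at least $p_0(1-\zeta)/(1+\bar e)$. This is at least $\eta$ because $p_0\ge(1-\rho)/2>\eta$. ∎

## Appendix D. Proofs of Theorems 1–3

We use the two-point bound. If two models have coefficients $\delta$ apart and their observed laws have total variation distance below $1/2$, then $\delta^*\ge\delta/2$.

Changing a bounded hazard by a factor $e^\delta$ on an interval of length $\varepsilon$ contributes at most $C\varepsilon\delta^2$ per spell to the Kullback–Leibler divergence. With $\varepsilon=1$ and no feedback, Pinsker's inequality gives $\delta^*\ge c(GJ)^{-1/2}$ in every case.

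Next apply Lemma 3 with $d(s)=\delta I(s>\varepsilon)$. Compare its reference model with the model having the same $\nu$ and fair coin exposures, but constant coefficient $\beta+\delta$. Conditional on the baselines and exposures, their hazards differ only on $(0,\varepsilon]$. Their observed laws therefore have divergence at most $CGJ\varepsilon\delta^2$. The first law is also generated with constant coefficient $\beta$. Hence, for $\rho=0$,

$$
\delta^*\ge\delta/2\quad\text{whenever (C.7) holds and }GJ\varepsilon\delta^2\le c. \tag{D.1}
$$

**Theorem 1.** Take $\varepsilon=G^{-1/(2J-1)}$. Proposition 2 with $k=1$ gives the upper bound. For the lower bound, take $\delta=c_J\varepsilon^{J-1}$. Both conditions in (D.1) hold if $c_J$ is small, since $G\varepsilon^{2J-1}=1$. The construction works at any nonzero interior value of $\beta$. ∎

**Theorem 2.** For the lower bound, apply Lemma 3 with $\beta=1$, $\varepsilon=t/2$, and

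$$
d(s)=-c_J\,\varepsilon^{J-1}\min\{1,(s-\varepsilon)_+/\varepsilon\}.
$$

Since $n\ge1/(2\varepsilon)$ on $(\varepsilon,2\varepsilon)$, condition (C.1) holds with $\delta=3c_J\varepsilon^{J-1}$. For small $c_J$, (C.7) holds and $\beta+d$ is an admissible coefficient. Finally, $|d(t)|=c_J(t/2)^{J-1}$.

For the upper bound, take $k=1$. The observed distribution determines the mean measures of $\sum_jI(Z_j=1)A_j\,dN_j$ and $-\sum_jI(Z_j=0)A_j\,dN_j$. Call their densities $\phi_1$ and $\phi_0$. Telescoping and the bounds of Appendix B give, almost everywhere,

$$
\phi_0(s)\ge c,\qquad
0\le e^{-\beta(s)}\phi_1(s)-\phi_0(s)=E\{\lambda(s)Q_J(s)\}\le K(C_0s)^{J-1}.
$$

Thus $\beta(s)$ is within $C_Js^{J-1}$ of the identified quantity $\log\{\phi_1(s)/\phi_0(s)\}$. Two observationally equivalent coefficients differ by at most $C_Js^{J-1}$ almost everywhere, and hence everywhere by continuity. ∎

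**Theorem 3(i).** Lemma 4 gives the first claim. Proposition 2 with $k=1$ and $\varepsilon=1/J$ gives the second, because $(\rho+C_0/J)^{J-1}\le C\rho^J$.

If $J\le(1-a)J^*$, Lemma 4 yields $\sqrt{GJ}\,\delta^*\ge cG^{a/2}(\log G)^{-3}\to\infty$.

If $J\ge(1+a)J^*$, choose fixed $x,\varepsilon>0$ so small that $(\rho+C_0\varepsilon)^{1-x}\le\rho^{1/(1+a)}$. With $k=\lceil xJ\rceil$, we have $(\rho+C_0\varepsilon)^{J-k}\le CG^{-1/2}$. The bound (3) is then $O\{(GJ)^{-1/2}\}$. ∎

**Theorem 3(ii).** If $J\ge a\log G$, take $k=\lceil J/2\rceil$ and a fixed $\varepsilon$ small enough that $(C_0\varepsilon)^{J-k}\le G^{-1/2}$. Then (3) gives the upper bound.

For the lower bound, fix a large number $B$. Take $\delta=B(GJ)^{-1/2}$ and $\varepsilon=c/B^2$. The logarithm of the right side of (C.7) is at least $-2J\log J-O(J)$. In the stated range of $J$, this is at least $-(1/2-a)\log G$ for large $G$. Thus (D.1) applies, and $\liminf\sqrt{GJ}\,\delta^*\ge B/2$. As $B$ is arbitrary, the claim follows. ∎

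## Appendix E. Proof of Theorem 4

By Lemma 1, $U_g(\beta)=M_g+\int Q_{gJ}\,d\Lambda_g$. The remainders are bounded, and their sum is $O_p(Gq)=o_p(\sqrt{GJ})$. By (C1), the eigenvalues of $\Omega=(GJ)^{-1}\sum_gEM_g^{\otimes2}$ lie in $[c,C]$. Since $(GJ)^{-2}\sum_gE|M_g|^4\le C/G$, Lyapunov's theorem shows that $(GJ\Omega)^{-1/2}U(\beta)$ is asymptotically standard normal.

We next prove a global monotonicity bound. Put $\psi=\beta-b$. Then

$$
\psi^\top E\{U(b)-U(\beta)\}=G\Big\langle\sum_j(\psi^\top A_j)(e^{\psi^\top L_j}-1)\Big\rangle.
$$

At a fixed age, let $x_1,x_2,\ldots$ be the successive values of $\psi^\top L_j$ among at-risk spells outside the reserve, and put $x_0=0$. The function $\Phi(x)=e^x-1-x$ is strongly convex on bounded intervals, so

$$
(x_i-x_{i-1})(e^{x_i}-1)\ge\Phi(x_i)-\Phi(x_{i-1})+c(x_i-x_{i-1})^2.
$$

The terms in $\Phi$ telescope to a nonnegative number. At most one reserve spell contributes, and its contribution is at least $-C|\psi|^2$. By (C1),

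$$
\psi^\top E\{U(b)-U(\beta)\}\ge G(cJ-C)|\psi|^2.
$$

Derivatives of $U_g$ of any fixed order are bounded by $CJ$ on a cube containing $\mathcal B$. Independence across strata and the Sobolev embedding theorem therefore give

$$
\sup_{b\in\mathcal B}\|\Gamma(b)-E\Gamma(b)\|=O_p(J\sqrt G).
$$

Integrating along the segment from $\beta$ to $b$, we obtain, with probability tending to one,

$$
\psi^\top\{U(b)-U(\beta)\}\ge cGJ|\psi|^2\qquad\text{for all }b\in\mathcal B. \tag{E.1}
$$

Because $|U(\hat\beta)|\le|U(\beta)|$, this implies $|\hat\beta-\beta|\le2|U(\beta)|/(cGJ)=O_p\{(GJ)^{-1/2}\}$.

Letting $b\to\beta$ in (E.1) shows that $\Gamma(\beta)/(GJ)$ has a bounded inverse. The same holds at $\hat\beta$, since $\Gamma/(GJ)$ is Lipschitz. With probability tending to one, $\hat\beta$ is interior, and the first-order condition $\Gamma(\hat\beta)^\top U(\hat\beta)=0$ gives $U(\hat\beta)=0$. Taylor expansion yields

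$$
\hat\beta-\beta=\{E\Gamma(\beta)\}^{-1}\sum_gM_g+o_p\{(GJ)^{-1/2}\}.
$$

Finally, the fourth-moment bound gives $(GJ)^{-1}\sum_gM_g^{\otimes2}-\Omega\to_p0$. Also,

$$
(GJ)^{-1}\sum_g|U_g(\hat\beta)-M_g|^2\le CJ|\hat\beta-\beta|^2+C/J\to_p0.
$$

The sandwich estimator is therefore consistent, and both distributional statements follow. ∎

## Appendix F. Proof of Theorem 5

Theorem 4 applies to $\hat\beta$. For fixed $\tau$, the weights $A_j^*$ and their first two derivatives in $b$ are bounded. By the usual one-step expansion, it suffices to show

$$
\frac{U^*(\beta)}{\sqrt{GJ}}\Rightarrow N\{0,(1-\tau)\mathcal I\},\qquad
-\frac1{GJ}\frac{\partial U^*(\beta)}{\partial b^\top}\to_p(1-\tau)\mathcal I. \tag{F.1}
$$

By (4) and the Azuma–Hoeffding inequality, the conditional probability given $\lambda$ that fewer than $m_0$ reserve spells are at risk at age $s$ is at most $e^{-\pi^2m/2}$. Outside this event, $\sum_jA_j^*(s;b)=0$ for every $b$, so its derivative also vanishes. On the event, both are $O(J)$. The compensator of $U^*(\beta)$ is thus

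$$
O_p(GJe^{-\pi^2m/2})=o_p(\sqrt{GJ}).
$$

Put $\bar\mu=\mu^{(1)}/\mu^{(0)}$. Condition (C3) and bounded convergence in $x$ give

$$
\Big\langle J^{-1}\sum_j|\bar L_{j-1}-\bar\mu|\Big\rangle\to0.
$$

Hence $\langle|D|\rangle=o(J)$. Moreover, both

$$
\Big\langle J^{-1}\sum_{j\le J-m}(A_j^*)^{\otimes2}e^{-\beta^\top L_j}\Big\rangle
\quad\text{and}\quad
\Big\langle J^{-1}\sum_{j\le J-m}A_j^*L_j^\top\Big\rangle
$$

tend to $(1-\tau)\mathcal I$. The corresponding sums over the reserve are bounded by $C|D|^2/m_0\le C|D|$ and by $C|D|$, so they are negligible. Lemma 1 and Lyapunov's theorem now give the first part of (F.1).

The mean of the derivative in the second part is

$$
\Big\langle J^{-1}\sum_j\big(A_j^*L_j^\top-\partial A_j^*/\partial b^\top\big)\Big\rangle\to(1-\tau)\mathcal I.
$$

Its variance is $O(1/G)$ by independence across strata. This proves (F.1). ∎
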